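# On asymptotic dimension of amalgamated products: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Dranishnikov's inequality
$$\operatorname{asdim}A*_CB\le\max\{\operatorname{asdim}A,\operatorname{asdim}B,\operatorname{asdim}C+1\}.$$
It works by composing maps at finite distance from the identity, and it applies to any countable group acting on a tree. The bound for right-angled Coxeter groups follows.

## §0 Introduction

Gromov's asymptotic dimension [Gr] is the large-scale counterpart of covering dimension. All proper left-invariant metrics on a countable group give it the same value [DSm], so one can ask how it behaves under group constructions.

Bell and Dranishnikov showed that its finiteness passes to amalgamated products [BD1], and later that amalgamation raises it by at most one [BD2]. For finitely generated $A$ and $B$ and any common subgroup $C$, Dranishnikov [Dr] obtained
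$$\operatorname{asdim}A*_CB\le\max\{\operatorname{asdim}A,\operatorname{asdim}B,\operatorname{asdim}C+1\}.\tag{$*$}$$
He deduced that the dimension of the Davis complex bounds the asymptotic dimension of a right-angled Coxeter group. This corollary also follows from Wright's later theorem on CAT(0) cube complexes [W].

The proof in [Dr] cuts the group into pieces lying over bounded parts of the Bass–Serre tree. The pieces are estimated using normal forms and the Finite and Infinite Union Theorems. They are reassembled by a Partition Theorem, which rests on Lipschitz maps to nerves and on a mapping cylinder lemma from [BD2]. The extensions of $(*)$ to graphs of groups by Tselekidis [T] and to tree amalgamations by Hamann [H] rely on the same three theorems.

In this paper we keep Dranishnikov's idea of cutting near the cosets of $C$ at regularly spaced levels of the tree, but we need none of these tools. We look for a map of the group to itself, at finite distance from the identity, that sends every set of diameter at most $r$ to at most $n+1$ points. Once a set has been reduced to $n+1$ points, no further map can undo this, so partial solutions can be combined by composition.

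The union theorems are replaced by one formula, which composes such maps along a path in the tree. The Partition Theorem is replaced by a count. We cover a neighborhood of $C$ by sets of $n$ colors and cut those of color $i$ at distance $ir$ from $C$. A set of diameter at most $r$ is then cut in at most one color, so it falls into at most $n+1$ parts. This staggered cut is a discrete analogue of the usual triangulation of a prism, which also underlies the mapping cylinders of [BD2].

## §1 Asymptotic dimension

A family of subsets of a metric space $X$ is *$r$-disjoint* if points of different members are more than $r$ apart. The inequality $\operatorname{asdim}X\le n$ means that, for each $r$, some $n+1$ uniformly bounded $r$-disjoint families together cover $X$.

Subsets carry the restricted metric, and $N_R(Y)$ is the closed $R$-neighborhood of $Y$. Thickening the members of $(r+2R)$-disjoint families by $R$ shows that $\operatorname{asdim}N_R(Y)\le\operatorname{asdim}Y$.

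A set is *$r$-small* if its diameter is at most $r$. For a map $\varphi:X\to X$ put $\|\varphi\|=\sup_x d(x,\varphi(x))$. With $n$ fixed, we say that $\varphi$ *collapses* a set $\sigma$ if $\varphi(\sigma)$ has at most $n+1$ points.

The next proposition restates the standard description of $\operatorname{asdim}$ by multiplicity of covers [BD3, Theorem 19]. We include the known pigeonhole proof (compare [CJMST]).

**Proposition 1.1.** *We have $\operatorname{asdim}X\le n$ if and only if for every $r$ some map $\varphi:X\to X$ with $\|\varphi\|<\infty$ collapses all $r$-small sets.*

*Proof.* Given the $n+1$ families, choose a point in each member, and send every $x$ to the chosen point of a member containing $x$. An $r$-small set meets at most one member of each family, so it is collapsed.

Conversely, let $\varphi$ collapse all $2(n+1)r$-small sets, and put $F_i(x)=\varphi(N_{ir}(x))$. The sets $F_0(x)\subset\dots\subset F_{n+1}(x)$ have between $1$ and $n+1$ points, so two consecutive ones coincide. Hence the sets
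$$U^i_F=\{x\mid F_i(x)=F_{i+1}(x)=F\},\qquad 0\le i\le n,\quad F\subset X,$$
cover $X$. Their diameters are at most $nr+2\|\varphi\|$. If $x\in U^i_F$, $y\in U^i_{F'}$ and $d(x,y)\le r$, then $F=F_i(x)\subset F_{i+1}(y)=F'$, and by symmetry $F=F'$. So for each $i$ these sets form an $r$-disjoint family. ∎

## §2 Asymptotic dimension of amalgamated products

Give $G=A*_CB$ the word metric $d$ of a finite generating set contained in $A\cup B$. Its restrictions to $A$, $B$ and $C$ are proper and left-invariant, so they compute the asymptotic dimensions of these groups.

The Bass–Serre tree $T$ has vertices $xA$ and $xB$, joined by the edge $xC$, for $x\in G$ [S]. Every vertex or edge $s$ is thus a subset of $G$, and $d(x,s)$ and $N_R(s)$ always refer to the metric of $G$.

We root $T$ at the vertex $o=A$ and put $\pi(x)=xo$. The *level* of a vertex is its distance in $T$ from $o$, and the level of an edge is the larger level of its endpoints. We call $[o,\pi(x)]$ the *path of $x$*. We say that $x$ is *below* an edge $e$ if its path contains $e$.

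**Assertion 2.1.** *Let $x\in G$ and $R\in\mathbf N$.*

1. *If $d(x,y)\le R$, then $d(x,s)\le R$ for every vertex or edge $s$ of $[\pi(x),\pi(y)]$.*
2. *If $x$ is below $e$ and $d(x,e)\le R$, then $e$ is among the last $R+1$ edges of the path of $x$.*

*Proof.* Let $x=x_0,\dots,x_k=y$, $k\le R$, be a path in the Cayley graph. The edges $x_iC$ and $x_{i+1}C$ share a vertex, because $x_i^{-1}x_{i+1}\in A\cup B$. So the edges $x_iC$ form a subtree with at most $R+1$ edges. It contains $\pi(x)$ and $\pi(y)$, and each of its vertices and edges is a coset containing some $x_i$. This gives (1). For (2), take $y\in e$ with $d(x,y)\le R$. The subtree then contains both $e=yC$ and $\pi(x)$. ∎

Let $Y_k$ be the set of $x\in G$ whose path has at most $k$ edges. The next lemma is a form of Lemma 2.1 of [Dr], which goes back to [BD1]. We prove it directly.

**Lemma 2.1.** *Let $\operatorname{asdim}A,\operatorname{asdim}B\le n$. For all $k$ and $r$ there is a map $\Phi:G\to G$ with $\|\Phi\|<\infty$ that collapses all $r$-small subsets of $Y_k$.*

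*Proof.* Put $D_{k+1}=0$ and do the following for $j=k,\dots,0$. For each vertex $v$ of level $j$, choose a map $\varphi_v:G\to G$ that collapses the $(r+2D_{j+1})$-small subsets of $N_{r+D_{j+1}}(v)$ and is the identity outside this neighborhood. These neighborhoods are translates of one neighborhood of $A$ or of $B$. So by Proposition 1.1 we can arrange a common bound $\|\varphi_v\|\le E_j<\infty$. Put $D_j=D_{j+1}+E_j$.

For $x\in Y_k$ with path $v_0,\dots,v_l$ define
$$\Phi(x)=\varphi_{v_0}\circ\varphi_{v_1}\circ\dots\circ\varphi_{v_l}(x),$$
and let $\Phi$ be the identity elsewhere. Then $\|\Phi\|\le D_0$.

Let $\sigma\subset Y_k$ be nonempty and $r$-small, and let $v_0,\dots,v_j$ be the longest common initial part of the paths of its points. By maximality, for each $x\in\sigma$ there is $y\in\sigma$ with $v_j\in[\pi(x),\pi(y)]$. Hence $\sigma\subset N_r(v_j)$ by Assertion 2.1(1).

The factors of level greater than $j$ depend on $x\in\sigma$, but together they move $x$ by at most $D_{j+1}$. They therefore carry $\sigma$ to an $(r+2D_{j+1})$-small set $\sigma'\subset N_{r+D_{j+1}}(v_j)$, which $\varphi_{v_j}$ collapses. The remaining factors are the same for all points of $\sigma$, so $\Phi(\sigma)=\varphi_{v_0}\circ\dots\circ\varphi_{v_j}(\sigma')$ has at most $n+1$ points. ∎

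**Theorem 2.1** [Dr]. *If $A$ and $B$ are finitely generated and $C$ is any common subgroup, then*
$$\operatorname{asdim}A*_CB\le\max\{\operatorname{asdim}A,\operatorname{asdim}B,\operatorname{asdim}C+1\}.$$

*Proof.* Let $n$ be the right-hand side, which we may assume finite. We verify the condition of Proposition 1.1 for an integer $r\ge1$. Put $R=(n+1)r$ and $m=R+1$.

*The cuts.* Call an edge *marked* if its level is divisible by $m$. The *collar* of a marked edge $e$ is
$$Z_e=\{x\text{ below }e\mid d(x,e)\le R\}.$$
If $x\in Z_e$, then $e$ is the last marked edge on the path of $x$, by Assertion 2.1(2). So the collars are pairwise disjoint.

Each collar lies in a translate of $N_R(C)$, and $\operatorname{asdim}N_R(C)\le n-1$. Hence, for some $D$ independent of $e$, we can partition $Z_e$ into $D$-small *cells* colored $1,\dots,n$, so that its cells of any one color are $r$-disjoint. Let $c(x)$ be the color of the cell containing $x$, and put
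$$H_e=\{x\text{ below }e\}\setminus\{x\in Z_e\mid d(x,e)\le c(x)\,r\}.$$

Partition $G$ into *pieces*: two points lie in the same piece if they belong to the same sets $H_e$. Let $\psi:G\to G$ send each nonempty intersection of a cell with a piece to one point of that intersection, and fix all points outside the collars. Then $\|\psi\|\le D$, and $\psi$ maps each piece into itself.

*Sets that meet several pieces.* We claim that $\psi$ collapses every $r$-small set $\sigma$ that is not contained in one piece. For such a set there are a marked edge $e$ and points $x\in\sigma\cap H_e$ and $y\in\sigma\setminus H_e$.

Since $x\in H_e$, we have $d(x,e)>r$, so all of $\sigma$ is below $e$ by Assertion 2.1(1). Now $y\notin H_e$ gives $d(y,e)\le nr$, and therefore $\sigma\subset Z_e$. As the collars are disjoint, no other $H_{e'}$ divides $\sigma$. Thus each of $\sigma\cap H_e$ and $\sigma\setminus H_e$ lies in a single piece.

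The set $\sigma$ meets at most one cell of each of the $n$ colors. If $H_e$ divides the part of $\sigma$ of color $i$, then
$$\min_{z\in\sigma}d(z,e)\le ir<\max_{z\in\sigma}d(z,e).$$
The minimum and maximum differ by at most $r$, so this holds for at most one $i$. Hence $\psi(\sigma)$ has at most $n+1$ points, as claimed.

*Sets inside one piece.* Let $x$ and $y$ lie in the same piece $P$. If a marked edge $e$ is on the path of $x$ but not on that of $y$, then $y\notin H_e$. So $x\notin H_e$, which forces $x\in Z_e$. There is at most one such $e$, so the path of $x$ has fewer than $2m$ edges outside the path of $y$. By symmetry, $\pi(x)$ and $\pi(y)$ are less than $4m$ apart in $T$. Thus $P\subset g_PY_{4m}$ for any chosen $g_P\in P$.

By Lemma 2.1, take $\Phi$ with $\|\Phi\|<\infty$ that collapses the $(r+2D)$-small subsets of $Y_{4m}$. Define $\Phi':G\to G$ by $\Phi'(x)=g_P\Phi(g_P^{-1}x)$ for $x\in P$. Then $\|\Phi'\circ\psi\|\le\|\Phi\|+D$.

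If an $r$-small set $\sigma$ lies in a piece, then $\psi(\sigma)$ is an $(r+2D)$-small subset of that piece, and $\Phi'$ collapses it. Every other $r$-small set is already collapsed by $\psi$. So $\Phi'\circ\psi$ collapses all $r$-small sets, and $\operatorname{asdim}G\le n$. ∎

**Remark.** The same proof gives
$$\operatorname{asdim}G\le\sup_{v,e}\{\operatorname{asdim}G_v,\ \operatorname{asdim}G_e+1\}$$
for any countable group $G$ acting without inversions on a tree, with vertex stabilizers $G_v$ and edge stabilizers $G_e$. This includes $(*)$ for countable $A$ and $B$, as well as the inequalities of [T] for HNN extensions and graphs of groups.

To see this, fix a root $o$ and an integer-valued proper left-invariant metric on $G$. Let $K_R$ be the finite subtree spanned by $N_R(1)o$. For a vertex or edge $s$, redefine
$$d(x,s)=\inf\{R\ge0\mid s\subset xK_R\},\qquad N_R(s)=\{x\mid d(x,s)\le R\}.$$
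This function is $G$-invariant and satisfies $d(x,s)\le d(x,y)+d(y,s)$. Assertion 2.1 holds by definition, once $R+1$, and with it $m$, is replaced by the number of vertices of $K_R$.

The set $N_R(s)=\{x\mid x^{-1}s\subset K_R\}$ is a finite union of cosets $G_sg$, so it lies in a bounded neighborhood of $G_s$. It is empty unless $s$ belongs to one of the finitely many orbits represented in $K_R$. This supplies the common bounds $E_j$ and $D$, and nothing else changes.

## §3 Asymptotic dimension of right-angled Coxeter groups

For completeness we derive the application, using the same splitting as [Dr].

Let $N$ be a flag complex with finite vertex set $S$. The right-angled Coxeter group $\Gamma$ with *nerve* $N$ has generators $S$, relations $s^2=1$, and relations $st=ts$ for the edges $[s,t]$ of $N$. Its Davis complex has dimension $\dim N+1$, where $\dim\emptyset=-1$ [D]. For $W\subset S$, let $\Gamma_W$ be the group defined by the full subcomplex on $W$. It embeds in $\Gamma$, since killing $S\setminus W$ gives a retraction.

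**Theorem 3.1** [Dr]. *A right-angled Coxeter group $\Gamma$ with nerve $N$ satisfies $\operatorname{asdim}\Gamma\le\dim N+1$.*

*Proof.* We use induction on $|S|$. If all distinct vertices are adjacent, then $\Gamma$ is finite and $\operatorname{asdim}\Gamma=0$. Otherwise, choose a vertex $s$ that is not adjacent to some other vertex, and let $L$ be its set of neighbors. The presentation gives
$$\Gamma=\Gamma_{L\cup\{s\}}*_{\Gamma_L}\Gamma_{S\setminus\{s\}},$$
and all three subsets of $S$ are proper. By induction, both factors have asymptotic dimension at most $\dim N+1$. Every simplex on $L$ spans a larger simplex together with $s$, so induction also gives $\operatorname{asdim}\Gamma_L\le\dim N$. Now apply Theorem 2.1. ∎

The bound extends to countable $S$, because the asymptotic dimension of a countable group is the supremum of those of its finitely generated subgroups [DSm].
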